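\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\mm{\mathfrak{m}}
\def\ep{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\title[Extension of sections and rigidity]{Extension of sections from canonical fibers and rigidity of toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the extension theorem of de Fernex and Hacon for adjoint Weil divisors on deformations of canonical pairs. The proof does not use the minimal model program. It consists of repeated applications of one lifting criterion, which follows from Koll\'ar's torsion-freeness theorem. It also shows that the hypotheses on bigness and on N\'eron--Severi spaces in the original statement can be dropped. We then prove the rigidity of simplicial toric Fano varieties with terminal singularities, originally an application of the extension theorem, by an elementary argument on the edges of a polytope.
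\end{abstract}

\maketitle

\section{Introduction}

Siu's theorem on the invariance of plurigenera \cite{Siu98,Siu02} says that pluricanonical forms on a fiber of a smooth projective family extend to the total space. Kawamata \cite{Kaw99} and Nakayama \cite{Nak04} adapted his method to fibers with canonical singularities. To study deformations of Fano varieties, de Fernex and Hacon \cite{dFH11} proved an extension theorem which allows a boundary, applies to Weil divisors, and requires positivity only on the central fiber. The main purpose of this paper is to give a simple proof of their theorem.

Let $f\colon X\to T$ be a flat projective morphism from a normal variety to a smooth affine curve, and suppose that the fiber $X_0$ over a point $0\in T$ is a normal variety. A subscript $0$ on a divisor denotes its restriction to $X_0$.

\begin{thm}\label{thm:ext}
Let $D$ be an effective $\Q$-divisor and $L$ an integral $\Q$-Cartier Weil divisor on $X$, neither containing $X_0$ in its support. Assume that either
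\begin{enumerate}
\item[(a)] $X_0$ is $\Q$-factorial, and $(X_0,D_0)$ is Kawamata log terminal and canonical; or
\item[(b)] $K_X$ and $D$ are $\Q$-Cartier, $X_0$ is canonical, and $(X_0,D_0)$ is log canonical.
\end{enumerate}
Suppose that $D_0-aK_{X_0}$ is ample for some $a>-1$, and that $L_0\equiv k(K_{X_0}+D_0)$ for some rational number $k>1$. Then the restriction map
$$
H^0(X,\OO_X(L))\to H^0(X_0,\OO_{X_0}(L_0))
$$
is surjective.
\end{thm}

Case (a) is \cite[Theorem~1.1]{dFH11} with two hypotheses removed: we do not assume that $N^1(X/T)\to N^1(X_0)$ is surjective, nor that one of $D_0$ and $K_{X_0}+D_0$ is big. Near $X_0$, case (a) is contained in case (b).

The proof in \cite{dFH11}, which is also the one outlined in \cite{dFH12}, is the only one we know of for this statement. It runs a minimal model program on $X$ and compares each step with a step on $X_0$. It then uses effective base point freeness to show that a certain nef and big divisor stays so on nearby fibers, and concludes by vanishing on the minimal model. (See \cite{Kol21} for a later use of minimal models in families.) The argument therefore rests on \cite{BCHM}, and through it on the extension theorem of Hacon and M$^{\rm c}$Kernan \cite{HM10}, which is itself an elaborate form of Siu's induction.

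Our proof uses Siu's induction directly and in its most basic form, with no boundary. The hypotheses say that $L$ is a positive multiple of $K_X+H$ with $H$ ample, so $D$ can be set aside until the end. There are three steps.
\begin{enumerate}
\item A section on the fiber extends if $L-K_X$ has an effective representative whose restriction is bounded by the divisor of the section plus a Kawamata log terminal boundary (Lemma~\ref{lem:lift}).
\item Applying this criterion to add one copy of the canonical divisor at a time, we extend high powers of a given section, at the cost of a fixed divisor of poles (Proposition~\ref{prop:powers}).
\item A root of such an extension supplies the representative needed in (1).
\end{enumerate}
The proof of case (b) needs only resolution of singularities, the theorems of Bertini and Serre, standard properties of ampleness, and Koll\'ar's torsion-freeness theorem. It involves no minimal models, asymptotic multiplier ideals or $L^2$ estimates. The reduction of (a) to (b) uses a local lemma of Koll\'ar and Mori, as in \cite{dFH11}.

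The techniques have clear precedents. The induction in (2) is P\u aun's ``one tower'' \cite{Pau07}, with (1) in place of the Ohsawa--Takegoshi theorem. Taking a root and absorbing the error in an ample divisor goes back to \cite{Siu98,Kaw99}. Lifting criteria similar to (1), with an extra ample summand, appear in \cite{HM10,CL12}, and torsion-freeness has been used to extend sections from fibers since \cite{Nak86}. Among results proved by the algebraic form of Siu's method, the closest are those of \cite[Chapter~VI]{Nak04} and the theorem of Ein and Popa \cite[Theorem~F]{EP}. The latter concerns Cartier divisors, and has hypotheses on the singularities and restricted base loci of the total space. What we add is the observation that these techniques can be combined to give all of Theorem~\ref{thm:ext}. Since torsion-freeness requires no bigness, the induction needs no prior information about sections or singularities on $X$.

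One of the main applications of the extension theorem in \cite{dFH11} is the rigidity of simplicial toric Fano varieties with terminal singularities. The smooth case is due to Bien and Brion \cite{BB96}. In the last section we give a direct proof of this result as well, in the stronger form found by Totaro \cite[Theorem~5.1]{Tot12}.

\begin{thm}\label{thm:toric}
Let $X_0$ be a toric Fano variety which is smooth in codimension $2$ and $\Q$-factorial in codimension $3$ (for instance, simplicial with terminal singularities). Then every flat projective deformation of $X_0$ over a pointed variety $T\ni 0$ is trivial over an \'etale neighborhood of $0$. In particular, the fibers near $0$ are isomorphic to $X_0$.
\end{thm}

Totaro combines the Danilov--Musta\c t\u a vanishing theorem with Altmann's theorem on the rigidity of toric singularities \cite{Alt95}. Christophersen and Kleppe \cite{CK} give another proof, through the Cox ring. Here the local and the global problem are settled together, by showing that certain points and lines, indexed by vertices of the Fano polytope, have a point in common. Earlier sources for the ingredients are listed in Remark~\ref{rmk:credit}.

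We do not discuss the results of \cite{dFH11} on movable cones and Mori chambers, nor the variant of the extension theorem in which ampleness is replaced by a condition on the stable base locus.

\section{Notation and conventions}

We work over $\C$ and follow \cite{KM98} for singularities of pairs, writing klt for Kawamata log terminal. Until the last section, $f\colon X\to T$ is as in the introduction.

A \emph{model} $(V,S)$ consists of a normal variety $V$, projective and birational over $X$, on which the proper transform $S$ of $X_0$ is a normal Cartier divisor. We only need $(X,X_0)$ itself and models with $V$ and $S$ smooth. Since $V$ is smooth along the smooth locus of $S$, an integral divisor on $V$ not containing $S$ restricts to an integral divisor on $S$.

Fix a rational form $\omega$ of top degree on $X$ with a simple pole along $X_0$. On every model we take $K_V=\dv(\omega)$. Then $K_V+S$ does not contain $S$, and $K_S=(K_V+S)|_S$ is the divisor of the residue of $\omega$. We write
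$$
K:=K_X+X_0,\qquad\text{so that}\qquad K_0=K_{X_0}.
$$
Whenever a divisor on a model is restricted to $S$, it is understood not to contain $S$.

For an integral divisor $M$ we regard $H^0(V,M)$ as the space of rational functions $\phi$ with $\dv(\phi)+M\ge0$, together with $0$. We call $\dv(\phi)+M$ the \emph{divisor of the section} $\phi$. A rational function on $S$ \emph{extends to a section of} $M$ if it is the restriction of an element of $H^0(V,M)$.

In proving Theorem~\ref{thm:ext} we may shrink $T$ around $0$. Indeed, a section over a smaller neighborhood becomes global after multiplication by a suitable regular function on $T$ with value $1$ at $0$. In particular, a $\Q$-Cartier divisor which is ample on $X_0$ may be assumed ample on $X$.

We use Bertini's theorem in the following form. If $(S,C)$ is klt and $B$ is a semiample $\Q$-divisor on $V$, then there is an effective $G\sim_\Q B$ such that $(S,C+G|_S)$ is klt. One takes $\frac1m$ times a general member of $|mB|$, with $m\ge2$ sufficiently divisible.

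\section{Lifting properties of divisors and sections}

We recall the two results on which we rely. The first is Koll\'ar's torsion-freeness theorem \cite{Kol86}; for this formulation, see \cite[Theorem~1.1(i)]{Fuj09}.

\begin{thm}\label{thm:kollar}
Let $g\colon Z\to T$ be a surjective projective morphism from a smooth variety. Let $N$ be a Cartier divisor with $N\sim_\Q K_Z+B$, where $B$ has simple normal crossing support and coefficients in $[0,1)$. Then the sheaves $R^ig_*\OO_Z(N)$ are torsion-free.
\end{thm}

The second is \cite[12.1.8]{KM92}. It serves only to check that $K_X$ and $D$ are $\Q$-Cartier.

\begin{prop}\label{prop:KM}
Suppose that $X_0$ is Cohen--Macaulay. Let $B$ be an integral divisor on $X$ such that $B_0$ is Cartier, and such that $B$ is Cartier at every point of $X_0$ of codimension at most $2$ in $X_0$. Then $B$ is Cartier near $X_0$.
\end{prop}

\begin{cor}\label{cor:cartier}
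If $X_0$ is canonical, then $K_X$ is $\Q$-Cartier near $X_0$. If moreover $D$ is an effective $\Q$-divisor such that $(X_0,D_0)$ is canonical, then $D$ is $\Q$-Cartier near $X_0$.
\end{cor}

\begin{proof}
Canonical singularities are Cohen--Macaulay, and $K_0$ and $D_0$ are $\Q$-Cartier. Let $x\in X_0$ have codimension at most $2$. If $X_0$ is smooth at $x$, then so is $X$. Otherwise $X_0$ has a transversal Du Val singularity at $x$ \cite[Corollary~1.14]{Rei80}. In that case $X_0$, and hence $X$, is Gorenstein at $x$. Furthermore $x$ is the center of an exceptional divisor of discrepancy $0$ over $X_0$, so if $(X_0,D_0)$ is canonical then $x\notin\Supp D_0=X_0\cap\Supp D$. Thus Proposition~\ref{prop:KM} applies to suitable multiples of $K$ and $D$.
\end{proof}

The following criterion is our basic tool for extending sections.

\begin{lem}\label{lem:lift}
Let $(V,S)$ be a model with $K_V$ $\Q$-Cartier, and let $M$ be an integral $\Q$-Cartier divisor on $V$. Let $\phi\in H^0(S,M|_S)$ be a nonzero section with divisor $\Sigma$. Suppose that there are an effective $\Q$-divisor $\Delta$ on $V$ and a klt pair $(S,C)$ such that
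$$
M\sim_\Q K_V+S+\Delta\qquad\text{and}\qquad \Delta|_S\le\Sigma+C.
$$
Then $\phi$ extends to a section of $M$.
\end{lem}

\begin{proof}
Let $\mu\colon Z\to V$ be a projective log resolution of $V$ and $S\cup\Supp\Delta\cup\Supp M$. Let $S'$ be the proper transform of $S$ and $\nu\colon S'\to S$ the induced map. Set
$$
R:=K_Z+S'+\mu^*(M-K_V-S-\Delta).
$$
Then $R\sim_\Q K_Z+S'$ and $\mu_*R=M-\Delta$. The last equality shows that $R$ does not contain $S'$ and that $R+S'$ has simple normal crossing support. In particular $\lceil R\rceil|_{S'}=\lceil R|_{S'}\rceil$. On $S'$ we have
$$
\dv(\phi)+R|_{S'}=K_{S'}-\nu^*(K_S+\Delta|_S-\Sigma)\ge K_{S'}-\nu^*(K_S+C).
$$
The right hand side has coefficients $>-1$. Rounding up gives $\phi\in H^0(S',\lceil R\rceil|_{S'})$.

Consider the exact sequence of $\OO(T)$-modules
$$
H^0(Z,\lceil R\rceil)\to H^0(S',\lceil R\rceil|_{S'})\to H^1(Z,\lceil R\rceil-S').
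$$
The middle term is torsion, because $S'$ lies over $0$. The last term is torsion-free by Theorem~\ref{thm:kollar}, because $\lceil R\rceil-S'\sim_\Q K_Z+(\lceil R\rceil-R)$. So the second map is zero, and $\phi$ extends to a section of $\lceil R\rceil$. Since $\mu_*\lceil R\rceil=\lceil M-\Delta\rceil\le M$, the extension lies in $H^0(V,M)$.
\end{proof}

\section{Extension of sections from canonical fibers}

We first extend the powers of a section, allowing poles which do not depend on the exponent.

\begin{prop}\label{prop:powers}
Assume that $X_0$ is canonical and $K$ is $\Q$-Cartier. Let $H$ be a semiample $\Q$-divisor on $X$, and let $r$ be a positive integer such that $rK$ and $rH$ are Cartier. Then there is an effective Cartier divisor $A$ on $X$, not containing $X_0$, with the following property: for every nonzero $\psi\in H^0(X_0,r(K_0+H_0))$ and every $q\ge0$, the function $\psi^q$ extends to a section of $qr(K+H)+A$.
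\end{prop}

\begin{proof}
Let $(Y,S)$ be a model with $Y$ and $S$ smooth, and let $\pi\colon Y\to X$ be the natural map. Set $P:=r(K_Y+S+\pi^*H)$. Since $X_0$ is canonical, $K_S$ is at least the pull-back of $K_0$. Hence $\psi$ is a section of $P|_S$. Let $E\ge0$ be its divisor.

Choose an effective divisor $B$ on $Y$, not containing $S$, so ample that $H^1(Y,B-S)=0$ and that the divisors
$$
F_p:=B|_S+pK_S,\qquad 0\le p<r,
$$
are base point free. For an integer $j\ge0$, write $j=qr+p$ with $0\le p<r$, and set
$$
M_j:=qP+p(K_Y+S)+B.
$$
We prove the following by induction on $j$:
\begin{equation}\tag{$*_j$}
\text{every element of $\psi^q\cdot H^0(S,F_p)$ extends to a section of $M_j$.}
\end{equation}

The case $j=0$ holds because $H^1(Y,B-S)=0$. Assume $(*_j)$. For general $C_1,C_2\in|F_p|$ the pair $(S,\frac12(C_1+C_2))$ is klt, and by $(*_j)$ there are $\Theta_1,\Theta_2\in|M_j|$ with $\Theta_i|_S=qE+C_i$. The divisor $M_{j+1}-M_j-(K_Y+S)$ equals $0$ or $r\pi^*H$, so it is semiample. It is therefore $\Q$-linearly equivalent to an effective $G$ such that $(S,C)$ is klt for $C:=\frac12(C_1+C_2)+G|_S$. With $\Delta:=\frac12(\Theta_1+\Theta_2)+G$, we get
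$$
M_{j+1}\sim_\Q K_Y+S+\Delta\qquad\text{and}\qquad\Delta|_S=qE+C.
$$
Each nonzero section of $M_{j+1}|_S$ occurring in $(*_{j+1})$ has divisor at least $qE$. It extends by Lemma~\ref{lem:lift}, and the induction is complete.

Since $B$ is effective, we have $1\in H^0(S,F_0)$. So $(*_{qr})$ shows that $\psi^q$ extends to a section of $qP+B$, which is also a section of $qr(K+H)+\pi_*B$ on $X$. We take for $A$ any Cartier divisor with $A\ge\pi_*B$ that does not contain $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In case (a) the variety $X_0$ is canonical, since $D_0$ is effective and $\Q$-Cartier. By Corollary~\ref{cor:cartier}, after shrinking $T$ we may assume that we are in case (b). As ampleness is an open condition, we may also assume that $a$ is rational. Set
$$
c:=k(1+a)>0\qquad\text{and}\qquad H:=\tfrac1cL-K.
$$
Then $L=c(K+H)$, and $H_0\equiv\frac1{1+a}(D_0-aK_0)$ is ample. We have two expressions for $L_0-K_0$:
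$$
L_0-K_0\equiv(1-\tfrac1k)L_0+D_0,\qquad L_0-K_0=(1-\tfrac1c)L_0+H_0.
$$
Since $k>1$, we can fix a rational number $0<\ep<1$ so small that
$$
\lambda:=(1-\ep)(1-\tfrac1k)+\ep(1-\tfrac1c)
$$
satisfies $0<\lambda<1$. Define a $\Q$-Cartier divisor $Q$ by
\begin{equation}\label{eq:Q}
L-K=\lambda L+(1-\ep)D+Q.
\end{equation}
Averaging the two expressions with weights $1-\ep$ and $\ep$ shows that $Q_0\equiv\ep H_0$. After shrinking $T$, both $H$ and $Q$ are ample. Moreover $(X_0,(1-\ep)D_0)$ is klt, because $X_0$ is klt and $(X_0,D_0)$ is log canonical.

Let $\phi\in H^0(X_0,L_0)$ be a nonzero section with divisor $\Sigma$. Choose a positive integer $m$ such that $r:=mc$ is an integer and $rK$ and $rH$ are Cartier. Then $mL=r(K+H)$. Proposition~\ref{prop:powers}, applied to $\psi=\phi^m$, gives an effective Cartier divisor $A$ and, for every $q\ge1$, a divisor
$$
\Theta_q\in|qmL+A|\qquad\text{with}\qquad\Theta_q|_{X_0}=qm\Sigma+A_0.
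$$
Put $\delta:=\lambda/(qm)$, and take $q$ so large that $Q-\delta A$ is ample and $(X_0,(1-\ep)D_0+\delta A_0)$ is klt. Choose an effective $G\sim_\Q Q-\delta A$ such that $(X_0,C)$ is klt for $C:=(1-\ep)D_0+\delta A_0+G_0$. Finally, let
$$
\Delta:=\delta\Theta_q+(1-\ep)D+G.
$$
By \eqref{eq:Q} we have $L\sim_\Q K+\Delta$, and by construction
$$
\Delta_0=\lambda\Sigma+C\le\Sigma+C.
$$
Hence $\phi$ extends to a section of $L$, by Lemma~\ref{lem:lift} on the model $(X,X_0)$.
\end{proof}

For deformations of Fano varieties, the numerical condition on $L$ disappears.

\begin{cor}
If $X_0$ is a Fano variety with canonical singularities, then $H^0(X,L)\to H^0(X_0,L_0)$ is surjective for every integral $\Q$-Cartier divisor $L$ on $X$ not containing $X_0$.
\end{cor}

\begin{proof}
After shrinking $T$, the divisor $K$ is $\Q$-Cartier by Corollary~\ref{cor:cartier}, and $\frac1kL-K$ is ample for some integer $k>1$. Choose an effective $D\sim_\Q\frac1kL-K$ with $(X_0,D_0)$ klt, and apply Theorem~\ref{thm:ext}(b) with $a=0$.
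\end{proof}

\begin{rmk}
The ampleness of $D_0-aK_{X_0}$ cannot be omitted from Theorem~\ref{thm:ext}, even for smooth families of surfaces; see \cite[Remark~4.9]{dFH11}. The proof uses it twice. It allows us to run the induction without $D$, and it provides the ample divisor $Q$ that absorbs the poles $A$.
\end{rmk}

\section{Rigidity of toric Fano varieties}

This section is independent of the previous ones. Let $X_0$ be as in Theorem~\ref{thm:toric}. Since $\mathbb P^1$ is rigid, we assume that $n=\dim X_0\ge2$. We refer to \cite{CLS} for the basic facts on toric varieties.

Let $N$ be the lattice containing the fan of $X_0$, and let $M$ be its dual. As $X_0$ is Fano, the primitive generators of the rays are the vertices of a polytope $P$ with $0$ in its interior, and the fan consists of the cones over the proper faces of $P$. The hypotheses on singularities say that the cones of dimension at most $2$ are smooth, and that every proper $2$-dimensional face of $P$ is a triangle. Let $U\subseteq X_0$ be the union of the affine charts $U_\sigma$ with $\dim\sigma\le2$. It is smooth, and its complement has codimension at least $3$.

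\begin{prop}\label{prop:H1}
The tangent sheaf of $U$ satisfies $H^1(U,\TT_U)=0$.
\end{prop}

\begin{proof}
The \v Cech complex of the cover $\{U_\sigma\}$ is graded by $M$, so we fix a degree $u\in M$. The vector fields of degree $u$ on the torus are the $\chi^u\partial_w$, where $\partial_w$ is the invariant vector field given by $w\in N_\C$. Such a field is regular along the divisor corresponding to a vertex $v$ if and only if $w\in E_v$, where
$$
E_v:=\begin{cases}
N_\C&\text{if }u(v)\ge0,\\
\C v&\text{if }u(v)=-1,\\
0&\text{if }u(v)\le-2.
\end{cases}
$$
Indeed, in a basis of $N$ whose first element is $v$, the divisor is $\{x_1=0\}$ and the field is $x^u\sum w_ix_i\,\partial/\partial x_i$.

Let $(\theta_{\sigma\tau})$ be a cocycle of degree $u$. The torus is the chart $U_o$ of the zero cone $o$. Writing $\theta_{\sigma o}=\chi^u\partial_{w_\sigma}$, we have $\theta_{\sigma\tau}=\chi^u\partial_{w_\sigma-w_\tau}$. To each vertex $v$, spanning a ray $\rho$, attach the affine subspace
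$$
\Lambda_v:=w_\rho+E_v\subseteq N_\C.
$$
If $v\in\sigma$, then $w_\sigma\in\Lambda_v$, because $\theta_{\sigma\rho}$ is regular on $U_\rho$. In particular,
\begin{equation}\label{eq:edge}
\Lambda_v\cap\Lambda_{v'}\ne\emptyset\quad\text{whenever $v$ and $v'$ are joined by an edge of $P$.}
\end{equation}
It suffices to find a point $w$ lying on every $\Lambda_v$. For then $\chi^u\partial_{w_\sigma-w}$ is regular on $U_\sigma$ for every $\sigma$, and these fields exhibit $(\theta_{\sigma\tau})$ as a coboundary.

If $u=0$, any $w$ will do. Otherwise $u$ attains a negative minimum on $P$ along a proper face $F$. Recall that the graph of a polytope is connected, and that every vertex of $P$ outside $F$ has a neighbor at which $u$ is strictly smaller.

Suppose first that the minimum is at most $-2$. By \eqref{eq:edge}, the points $\Lambda_v$ for $v\in F$ are all equal to one point $w$. Any other vertex $v$ with $u(v)<0$ is joined to $F$ by a path along which $u$ strictly decreases. The subspaces attached to the vertices after $v$ on this path are points, so they all equal $w$ by \eqref{eq:edge}. Applying \eqref{eq:edge} to the first edge gives $w\in\Lambda_v$.

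Suppose now that the minimum is $-1$. Then $\Lambda_v$ is a line with direction $v$ for $v\in F$, and $\Lambda_v=N_\C$ otherwise. If $\dim F\le1$, we are done by \eqref{eq:edge}. If $\dim F\ge 2$, assign to each edge $vv'$ of $F$ the unique point $w_{vv'}$ of $\Lambda_v\cap\Lambda_{v'}$. A $2$-dimensional face of $F$ is a triangle with linearly independent vertices $v,v',v''$. The three vectors
$$
w_{vv'}-w_{vv''}\in\C v,\qquad w_{v'v''}-w_{vv'}\in\C v',\qquad w_{vv''}-w_{v'v''}\in\C v''
$$
add up to zero, so they all vanish. Thus edges in a common $2$-dimensional face have the same point. Since the graph of each vertex figure of $F$ is connected, the same holds for edges through a common vertex. Since the graph of $F$ is connected, it holds for all edges of $F$. This common point lies on every $\Lambda_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $X\to T$ be a flat projective deformation of $X_0$, and let $\mm\subset\OO_{T,0}$ be the maximal ideal. Set $R_i:=\OO_{T,0}/\mm^{i+1}$, and let $\mathcal A_i$ be the structure sheaf of $X\times_T\operatorname{Spec}R_i$, viewed as a sheaf on $X_0$. By flatness, there are exact sequences
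$$
0\to\OO_{X_0}\otimes\mm^i/\mm^{i+1}\to\mathcal A_i\to\mathcal A_{i-1}\to0.
$$
Let $j\colon U\to X_0$ be the inclusion. Normality gives $\OO_{X_0}=j_*\OO_U$, and induction on $i$ then gives $\mathcal A_i=j_*(\mathcal A_i|_U)$.

Since $U$ is smooth, a trivialization $\mathcal A_{i-1}|_U\cong\OO_U\otimes R_{i-1}$ lifts locally to order $i$, and the local liftings form a torsor under $\TT_U\otimes\mm^i/\mm^{i+1}$. By Proposition~\ref{prop:H1} there is a global lifting. Applying $j_*$, we obtain compatible isomorphisms of $R_i$-algebras $\mathcal A_i\cong\OO_{X_0}\otimes R_i$ for all $i$.

These isomorphisms define an $\widehat\OO_{T,0}$-point of the scheme $\operatorname{Isom}_T(X_0\times T,X)$, which is locally of finite type over $T$. By Artin approximation \cite{Art69}, such a scheme has a section over an \'etale neighborhood of $0$. This section is the required trivialization.
\end{proof}

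\begin{rmk}\label{rmk:credit}
Controlling deformations through the tangent sheaf of a large smooth open set is Schlessinger's method \cite{Sch71}. The subspaces $E_v$ are Klyachko's filtrations of the tangent bundle \cite{Kly90}. Ilten \cite{Ilt} computes first order deformations of smooth complete toric varieties in terms of the connectedness of similar graphs. The argument with triangles is a form of the classical proof that a polytope with triangular $2$-faces is Minkowski indecomposable, a fact which also underlies the rigidity theorem in \cite{Alt95}.
\end{rmk}

\end{document}
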